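\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ks}{\kappa_{\mathrm{srd}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\step}[1]{\medbreak\noindent{\bf #1}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Independent orders are almost linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takeuchi and Tsuboi proved that Shelah's invariant $\ks^m(T)$ is sub-additive, by shortening the object variable of a pattern at the expense of its parameter variables. We show that, unless the invariant is $\infty$, the witnesses can be taken to be definable partial orders on single elements, in which no element is incomparable with a whole chain of four. This extends a theorem of Simon on linear orders from NIP theories to a class containing all NTP$_2$ theories. The hypothesis cannot be dropped, and four cannot be replaced by three.
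\end{abstract}

\section{Introduction}
Many dividing lines in model theory have witnesses of a very simple form. If a theory $T$ has the order property or the independence property then, once parameters are allowed, so does a formula in two single variables \cite{note}. For the strict order property, Lachlan \cite{lachlan} showed that there is a strictly increasing chain of subsets $\varphi(\M,b_j)$ of the monster model $\M$ itself. But the resulting partial order lives on the tuples $b_j$, whose length is not controlled, and it may be far from linear. We ask when both defects can be removed, for many independent orders at once.

\medbreak
The invariant $\ks^m(T)$ of Shelah \cite{shelah} counts independent chains of definable subsets of $\M^m$. Among its relatives, dp-rank and op-dimension are sub-additive \cite{KOU,GH}, and $\kappa_{\mathrm{inp}}$ is sub-multiplicative \cite{chernikov}. Takeuchi and Tsuboi \cite{TT} proved that $\ks$ is sub-additive: if $\kappa+1=\kappa_0+\kappa_1$, then $\kappa$ independent chains in the variables $x_0x_1$ give $\kappa_l$ independent chains in $x_l$, for $l=0$ or $l=1$. The new chains need more parameters than the old ones, and the theorem says nothing about their shape.

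Under NIP more is known. Simon \cite{simon} showed that the op-dimension of a type in an NIP theory is the number of independent $\bigvee$-definable linear quasi-orders on it. In particular, an unstable $\omega$-categorical NIP theory interprets an infinite linear order.

\medbreak
We strengthen the theorem of \cite{TT} by showing that its witnesses can be chosen to be orders on the tuples $x_l$ themselves, and very nearly linear ones. Our only assumption is $\ks^1(T)<\infty$. It holds in every NTP$_2$ theory, and where it fails the conclusion of \cite{TT} is trivial. From \cite{simon} we take two ideas: working with a maximal family of formulas, and comparing points by the indiscernible sequences that fill a cut. Limit types and the shrinking of indiscernibles, on which \cite{simon} relies, are not available here. Instead we prove a form of sub-additivity for maximal families, and use it to transpose two points in a chain without disturbing the others.

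\medbreak
To state the results, recall that a strict partial order is \emph{$(k+1)$-free} if no element is incomparable with all members of a $k$-element chain. The $(2+1)$-free orders are the strict parts of linear quasi-orders. We call the $(4+1)$-free orders \emph{almost linear}. Orders $<_i$ $(i\in I)$ are \emph{independent} if there are points $a_\eta$ $(\eta\in\omega^I)$ such that $a_\eta<_ia_\nu$ whenever $\eta(i)<\nu(i)$.

\medbreak\noindent
{\bf Theorem A.}
Suppose $\ks^1(T)<\infty$. If $\kappa+1=\kappa_0+\kappa_1$ and there is an srd-pattern of width $\kappa$ in $x_0x_1$, then for some $l\in\{0,1\}$ there are $\kappa_l$ independent definable almost linear orders on $\M^{|x_l|}$. Moreover, $\kappa<\ks^m(T)$ if and only if $\M$ itself carries $\lambda$ independent definable almost linear orders, for some $\lambda$ with $m\cdot\lambda\geq\kappa$.

\medbreak\noindent
{\bf Theorem B.}
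If $\kappa<\ks^1(T)<\infty$, then $\M$ carries $\kappa$ independent linear quasi-orders, each $\bigvee$-definable over a finite set. In particular, every $\omega$-categorical NTP$_2$ theory with the strict order property interprets an infinite linear order.

\medbreak\noindent
{\bf Theorem C.}
There is a theory $T$ with $\ks^1(T)=2$ that interprets no infinite linear order, and in which no definable $(3+1)$-free order has an infinite chain.

\section{Preliminaries}
Throughout, $T$ is a complete $L$-theory with monster model $\M$, and $x,y,\dots$ are finite tuples of variables. Definable means definable with parameters. When we work in a partial type $\pi(x)$, we name its parameters by constants, so that $\pi$ is over $\emptyset$.

A \emph{row} for a formula $\varphi(x;y)$ is an infinite sequence $(b_t)$, indexed by a linear order, with $\varphi(\M,b_s)\subseteq\varphi(\M,b_t)$ for $s<t$. A tuple $a$ \emph{cuts} the row if the truth value of $\varphi(a,b_t)$ is not constant.

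\begin{definition}
Let $\Phi=(\varphi_i(x;y_i))_{i\in I}$ be a family of $L$-formulas, repetitions allowed.
\begin{enumerate}
\item $\Phi$ is an \emph{srd-family in $\pi$} if there are rows $(b_{i,j})_{j\in\omega}$ for the $\varphi_i$ such that
\[
\pi(x)\cup\{\neg\varphi_i(x,b_{i,\eta(i)})\wedge\varphi_i(x,b_{i,\eta(i)+1}):i\in I\}
\]
is consistent for every $\eta\in\omega^I$. The formulas and rows together form an \emph{srd-pattern} of width $|I|$.
\item An srd-family is \emph{maximal} if adding any further formula gives a family that is not an srd-family in $\pi$.
\item $\ks(\pi)$ is the least cardinal that is not the width of an srd-pattern in $\pi$, or $\infty$ if there is none. For the type $x=x$ with $|x|=m$ we write $\ks^m(T)$.
\end{enumerate}
\end{definition}

\begin{fact}[{\cite[Theorem 9 and Corollary 10]{TT}}]\label{TT}
Let $\kappa+1=\kappa_0+\kappa_1$. If there is an srd-pattern of width $\kappa$ in the variables $x_0x_1$, then for some $l\in\{0,1\}$ there is one of width $\kappa_l$ in $x_l$. Hence $\ks^m(T)-1\leq m(\ks^1(T)-1)$ if $\ks^1(T)$ is finite, and $\ks^m(T)=\ks^1(T)$ otherwise.
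\end{fact}

Orders are \emph{independent in $\pi$} if their independence is witnessed by realizations of $\pi$. For $k\geq2$, an order is $(k+1)$-free exactly when $u_1<\dots<u_k$ implies that every $v$ satisfies $u_1<v$ or $v<u_k$. We use the condition in this form.

\begin{remark}\label{basic}
\begin{enumerate}
\item By compactness, a family is an srd-family if its finite subfamilies are. The same holds for independence of definable orders. So if $\ks(\pi)<\infty$, every srd-family in $\pi$ extends to a maximal one.
\item If the $\varphi_i$ have mutually indiscernible rows, all cut by one realization of $\pi$, then they form an srd-family in $\pi$.
\item If definable orders $<_i$ are independent in $\pi$, then the formulas $x<_iy$ give an srd-pattern in $\pi$. Take for $b_{i,j}$ the point indexed by the constant function $2j$, and use the points $a_{2\eta+1}$.
\item If $\ks(\pi)=\infty$, there is an infinite srd-pattern using only one formula. The differences of consecutive sets in its rows witness TP$_2$.
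\end{enumerate}
\end{remark}

\begin{remark}\label{linear}
\begin{enumerate}
\item If $T$ interprets an infinite linear order, then some definable subset of $\M$ has a definable linear quasi-order with infinitely many classes (see also \cite[Proposition 5.2]{jagiella}). Indeed, let $F$ be a definable map from $X\subseteq\M^n$ onto an infinite linear order, with $n$ least. If $n>1$, the images $F(X_u)$ of the fibres over $u\in\M$ are finite, and so of bounded size. For some $j$, the map sending $u$ to the $j$-th element of $F(X_u)$ has infinite image, a contradiction.
\item If a definable $(3+1)$-free order has an infinite chain, then $T$ interprets an infinite linear order. Indeed, there are infinitely many sets $U_w=\{u:\exists v\,(u<v<w)\}$, and they are nested. For if $u<v<w$ and $u'<v'<w'$, then $u<v'$ or $v'<w$, so $u\in U_{w'}$ or $u'\in U_w$.
\end{enumerate}
\end{remark}

We shall need patterns that are indiscernible together with their realizations.

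\begin{lemma}\label{grid}
Let $(\varphi_i)_{i\in I}$ be an srd-family in $\pi$. There are rows $(b_{i,t})_{t\in\R}$ for the $\varphi_i$ and tuples $a_\eta\models\pi$ $(\eta\in\R^I)$ such that:
\begin{enumerate}
\item $\varphi_i(a_\eta,b_{i,t})$ holds if and only if $\eta(i)<t$;
\item for every $g=(g_i)\in\operatorname{Aut}(\R,<)^I$, the map $a_\eta\mapsto a_{g\eta}$, $b_{i,t}\mapsto b_{i,g_i(t)}$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, it is enough to meet finitely many of the requirements. These mention only the rows in some finite $I_0\subseteq I$, and we let $a_\eta$ depend only on the restriction of $\eta$ to $I_0$. An srd-pattern provides rows and tuples $a_\eta\models\pi$ $(\eta\in\omega^{I_0})$ satisfying 1 for indices in $\omega$.

An instance of 2 says that a formula has the same truth value at two tuples whose indices have the same order type in each coordinate. A tuple with given order types is specified by a finite subset of $\omega$, of prescribed size, for each $i\in I_0$. By the product Ramsey theorem, there are arbitrarily large finite sets $H_i\subseteq\omega$ on which the truth values of our finitely many formulas depend only on the order types. Now embed the finitely many reals occurring in coordinate $i$ into $H_i$.
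\end{proof}

The next lemma is the source of our orders.

\begin{lemma}\label{order}
Let $p(x)$ be a complete type over a small set, and $R$ a type-definable binary relation on $\M^{|x|}$. Suppose that:
\begin{enumerate}
\item for all $u,v,w$, if $R(u,w)$ then $R(u,v)$ or $R(v,w)$;
\item no $u,v\models p$ satisfy both $R(u,v)$ and $R(v,u)$.
\end{enumerate}
Then there are a set $Y$, defined by a formula of $p$, and a definable almost linear order $<$ on $\M^{|x|}$, such that $R(u,v)$ implies $u<v$ for $u,v\in Y$.
\end{lemma}

\begin{proof}
By compactness there are such a set $Y$ and a definable $S\supseteq R$ which is asymmetric on $Y$. We work inside $Y$. Put $S_u=\{w\in Y:S(w,u)\}$, and write $u\sqsubset v$ if $S_u\subsetneq S_v$. This is a strict partial order.

Suppose $R(u,v)$. If $w\in S_u$, then $R(u,w)$ fails, so $R(w,v)$ holds and $w\in S_v$. Also $u\in S_v\setminus S_u$. Thus $R(u,v)$ implies $u\sqsubset v$. Now define
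\[
u<v\iff(\forall w\in Y)\,(u\sqsubset w\ \vee\ w\sqsubset v).
\]
By 1, $R(u,v)$ implies $u<v$. Taking $w=u$ shows that $u<v$ implies $u\sqsubset v$, and it follows that $<$ is a strict partial order.

Suppose $u_1<u_2<u_3<u_4$, while $u_1\not<v$ and $v\not<u_4$. There are $w,w'$ with $u_1\not\sqsubset w\not\sqsubset v$ and $v\not\sqsubset w'\not\sqsubset u_4$. Then $w\sqsubset u_2$ and $u_3\sqsubset w'$. Since $u_2<u_3$, we have $u_2\sqsubset v$ or $v\sqsubset u_3$. Hence $w\sqsubset v$ or $v\sqsubset w'$, a contradiction. So $<$ is almost linear on $Y$. It stays so when the complement of $Y$ is placed below $Y$ as an antichain.
\end{proof}

Maximality will be used through the following lemma.

\begin{lemma}\label{slide}
Let $(\varphi_i)_{i\in I}$ be a maximal srd-family in $\pi$, and let $B_i$ be rows for the $\varphi_i$, all cut by $a\models\pi$. Let $J_1,\dots,J_n$ be densely ordered sequences such that all the $B_i$ and $J_r$ are mutually indiscernible over $A$. Let $\psi(x;\bar y_1,\dots,\bar y_n)\in L(A)$ be monotone, in the sense that the set it defines increases or decreases when one entry of $\bar y_r$ runs along $J_r$ and all other entries are fixed. Then $\psi(a;\bar c_1,\dots,\bar c_n)$ has the same truth value for all increasing tuples $\bar c_r$ from $J_r$.
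\end{lemma}

\begin{proof}
Two increasing tuples can be joined through increasing tuples by changing one entry at a time: raise each of them to their entrywise maximum, starting with the last entry. So if the lemma fails, the truth value changes when a single entry moves from $c$ to $c'$, with no other entry in between. The segment from $c$ to $c'$ is infinite. It is mutually indiscernible with the $B_i$ over $A$ and the other entries. Append those entries and the parameters of $\psi$ to each of its terms. This gives one more row, for $\psi$ or for $\neg\psi$, which is cut by $a$. By Remark \ref{basic}(2), the family was not maximal.
\end{proof}

\section{Main Results}
We begin with a form of sub-additivity that has content even when the widths are infinite. The formula $\psi$ in its proof is modelled on one in \cite{TT}.

\begin{proposition}\label{product}
If $\Phi_l$ is a maximal srd-family in $\pi_l(x_l)$ for $l=0,1$, then the disjoint union of $\Phi_0$ and $\Phi_1$ is a maximal srd-family in $\pi_0(x_0)\cup\pi_1(x_1)$.
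\end{proposition}

\begin{proof}
The union is clearly an srd-family. Suppose a formula $\chi(x_0x_1;y)$ can be added. Apply Lemma \ref{grid} to the enlarged family, and write $a_{\bf 0}=c_0c_1$, where $\bf 0$ is the zero function. List $\Phi_0$ and $\chi$ together as $(\chi_j(x_0x_1;y_j))_{j\in J}$. For a finite $F\subseteq J$ and a finite conjunction $\theta$ from $\pi_0$, let $\psi(x_1;(y_j,z_j)_{j\in F})$ be
\[
\exists x_0\Big(\theta(x_0)\wedge\bigwedge_{j\in F}\big(\neg\chi_j(x_0x_1;y_j)\wedge\chi_j(x_0x_1;z_j)\big)\Big).
\]
This formula is monotone, and $c_1$ satisfies it when $(y_j,z_j)=(b_{j,-1},b_{j,1})$. Since $c_1$ cuts the rows of $\Phi_1$, Lemma \ref{slide} shows that $c_1$ satisfies it for all choices $(b_{j,s_j},b_{j,t_j})$ with $s_j<t_j$. So, using $c_1$ as a parameter, we can add $\chi(x_0;x_1y)$ to $\Phi_0$. This contradicts the maximality of $\Phi_0$.
\end{proof}

\begin{theorem}\label{main}
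Let $\pi(x)$ be a partial type in any theory, and let $\kappa<\ks(\pi)<\infty$. Then there are $\kappa$ definable almost linear orders on $\M^{|x|}$ which are independent in $\pi$.
\end{theorem}

\begin{proof}
Take a maximal srd-family $(\varphi_i)_{i\in I}$ in $\pi$ with $|I|\geq\kappa$, and take $b_{i,t}$ and $a_\eta$ as in Lemma \ref{grid}. By Remark \ref{basic}(1), it suffices to find, for each $k\in I$, a definable almost linear order $<_k$ and some $\varepsilon>0$ such that
\begin{itemize}
\item[$(*)$] $a_\eta<_ka_\nu$ whenever $\eta,\nu\in(-\varepsilon,\varepsilon)^I$ and $\eta(k)<\nu(k)$.
\end{itemize}
Fix $k$. Write $b_t=b_{k,t}$ and $D(c)=\varphi_k(\M,c)$, and put
\[
B=\{b_{i,t}:i\neq k,\ t\notin\Q\},\qquad K^-=(b_t)_{t<-3},\qquad K^+=(b_t)_{t>3}.
\]
The sequence $(b_t)_{|t|<3}$ is indiscernible over $C=B\cup K^-\cup K^+$. A \emph{filling} is a sequence $Z$ of order type $\Q$ whose increasing tuples have the same types over $C$ as those of $(b_t)_{|t|<3}$. In that case $K^-+Z+K^+$ is a row for $\varphi_k$, mutually indiscernible with the rows $(b_{i,t})_{t\notin\Q}$ for $i\neq k$.

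For any sequence $Z$, write $u\lhd Z$ if $u\in D(c)$ for all $c\in Z$, and $Z\lhd u$ if $u\notin D(c)$ for all $c\in Z$. Define
\[
u\preceq v\iff\text{there is no filling $Z$ with }v\lhd Z\lhd u.
\]
If $w\lhd Z\lhd u$ and $v$ is arbitrary, then either $w\lhd Z\lhd v$, or $v\lhd Z'\lhd u$ for an open final segment $Z'$ of $Z$. Hence $\preceq$ is transitive.

The relation $\preceq$ is invariant over $C$. Let $G$ be the group of those $g\in\operatorname{Aut}(\R,<)^I$ for which $g_k$ is the identity outside $(-3,3)$ and $g_i(\Q)=\Q$ for $i\neq k$. An automorphism of $\M$ extending the map given by some $g\in G$ fixes $C$ setwise and permutes the fillings. So it too preserves $\preceq$.

For $i\neq k$ and $q\in\Q$, say that $u$ has \emph{position} $q$ in row $i$ if $\varphi_i(u,b_{i,t})\Leftrightarrow q<t$ for all irrational $t$. Two realizations of $\pi$ are \emph{apart} if in every row $i\neq k$ both have a position, and these positions differ. A list $(u_1,\dots,u_n)$ with $n\geq2$ is \emph{sorted} if there is a filling $Z_1+\dots+Z_{n-1}$, with each $Z_r$ of order type $\Q$, such that
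\[
K^-\lhd u_1\lhd Z_1\lhd u_2\lhd\dots\lhd Z_{n-1}\lhd u_n\lhd K^+.
\]

\step{Claim 1:} \emph{Let $(u_1,\dots,u_n)$ be sorted. If $u_j$ and $u_{j+1}$ are apart and $u_j\not\preceq u_{j+1}$, then the list remains sorted when these two are transposed.}

\medbreak
Let $Z_1,\dots,Z_{n-1}$ be as above, and put $K=K^-+Z_1+\dots+Z_{n-1}+K^+$. Let $Z'$ be a filling with $u_{j+1}\lhd Z'\lhd u_j$. Let $\bar w_1,\dots,\bar w_{n-1}$ be finite blocks of variables, and let $\theta(\bar w_1,\dots,\bar w_{n-1})\in L(C)$ hold of the increasing tuples from fillings. By compactness, it is enough to realize $\theta$ by blocks that separate the points in their new order.

Attach two new variables $w^-,w^+$ to each variable $w$ outside $\bar w_j$, and let $\psi(xx';(w^-,w^+)_w)$ be the formula
\[
\exists\bar w_1\dots\bar w_{n-1}\Big(\theta\ \wedge\ x'\lhd\bar w_j\lhd x\ \wedge\bigwedge_{w\notin\bar w_j}D(w^-)\subseteq D(w)\subseteq D(w^+)\Big).
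\]
It is monotone along $K$. We substitute an increasing tuple from $K$ for $(w^-,w^+)_w$ in two ways.
\begin{enumerate}
\item[(a)] The variables attached to blocks before $\bar w_j$ take values in a final segment of $K^-$, and the others in an initial segment of $K^+$. Both segments avoid the parameters of $\theta$.
\item[(b)] For each $r\neq j$, the variables attached to $\bar w_r$ take values in $Z_r$.
\end{enumerate}
Under (a), the pair $u_ju_{j+1}$ satisfies $\psi$. Indeed, take $\bar w_j$ from $Z'$ and $w=w^-$ for the other variables. Then $\theta$ holds because $K^-+Z'+K^+$ is indiscernible over $B$.

The values used in (a) and (b) lie in at most two closed intervals of $K$, one on each side of $Z_j$, which avoid the parameters of $\theta$. The points $u_j$ and $u_{j+1}$ cut $K$ at the two ends of $Z_j$. Around these two cuts choose disjoint infinite intervals of $K$ that avoid the closed intervals and the parameters of $\theta$. In each row $i\neq k$, choose disjoint intervals around the positions of $u_j$ and $u_{j+1}$ that avoid the parameters of $\theta$. This is possible because the positions are distinct rationals, while the parameters have irrational indices.

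All these intervals are mutually indiscernible over the parameters of $\theta$. By Proposition \ref{product}, the formulas $\varphi_i(x;y_i)$ and $\varphi_i(x';y_i)$ together form a maximal srd-family in $\pi(x)\cup\pi(x')$. So Lemma \ref{slide} applies to the pair $u_ju_{j+1}$, and this pair satisfies $\psi$ under (b) as well.

Take witnesses $\bar w_1,\dots,\bar w_{n-1}$. For $r\neq j$ and $w\in\bar w_r$, the set $D(w)$ lies between two sets from $Z_r$. So it contains $u_1,\dots,u_r$ and none of the other points. Also $u_{j+1}\lhd\bar w_j\lhd u_j$. This proves the claim.

\step{Claim 2:} \emph{Let $u_1,u_2,\dots$ be pairwise apart, with $(u_1,\dots,u_n)$ sorted for all $n\geq2$. Then $u_j\preceq u_m$ for some $j<m$.}

\medbreak
Suppose not. Every permutation of a finite list is reached by successively transposing neighbours that still stand in their original order. So by Claim 1, every permutation of $(u_1,\dots,u_n)$ is sorted.

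Given $r$ and $N$, reindex the first $N^r$ points as $u_\eta$ with $\eta\in\{0,\dots,N-1\}^r$. For each $s<r$, list them so that $\eta(s)$ is non-decreasing. Since this list is sorted, there is a chain $D(c_{s,0})\subseteq\dots\subseteq D(c_{s,N})$ with $u_\eta\in D(c_{s,t})\Leftrightarrow\eta(s)<t$. By compactness, any number of copies of $\varphi_k$ form an srd-family in $\pi$. This contradicts $\ks(\pi)<\infty$.

\step{Claim 3:} \emph{If $\eta,\nu\in\Q^I$ and $-3<\eta(k)<\nu(k)<3$, then $a_\eta\preceq a_\nu$.}

\medbreak
Inserting a third point and using transitivity, we may assume $\eta(i)\neq\nu(i)$ for all $i$. Choose $\eta_1,\eta_2,\ldots\in\Q^I$ with $|\eta_j(k)|<3$, such that each coordinate is strictly monotone, in the direction from $\eta(i)$ to $\nu(i)$. The points $a_{\eta_j}$ are pairwise apart, and row $k$ itself sorts them. By Claim 2, $a_{\eta_j}\preceq a_{\eta_m}$ for some $j<m$. Some $g\in G$ sends $(\eta_j,\eta_m)$ to $(\eta,\nu)$, and the claim follows.

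\medbreak
We now pass from the points $a_\eta$ to all realizations of a type. For $t\in\Q\cap(-3,3)$, let $e_t=a_\eta$, where $\eta(k)=t$ and $\eta(i)=1$ for $i\neq k$. Put $d_t=(b_t,e_t)$. The sequence $(d_t)$ is indiscernible over $C$, and $e_s\preceq e_t$ for $s<t$ by Claim 3. Let
\[
C'=C\,d_{-2}\,d_2,\qquad p=\tp(a_{\bf 0}/C').
\]
Every $u\models p$ lies in $D(b_2)\setminus D(b_{-2})$ and has position $0$ in each row $i\neq k$. By Claim 3 it also satisfies $e_{-2}\preceq u\preceq e_2$.

A \emph{marked filling} is a sequence $W$ of order type $\Q$ whose increasing tuples have the same types over $C'$ as those of $(d_t)_{|t|<2}$. Its first components form a filling, and $u\lhd W$ and $W\lhd u$ refer to that filling.

\step{Claim 4:} \emph{Let $W$ be a marked filling, $(b,e)\in W$ and $u\models p$. If $u\lhd W$ then $u\preceq e$. If $W\lhd u$ then $e\preceq u$.}

\medbreak
Suppose $u\lhd W$ and $u\not\preceq e$. Put $d=(b,e)$ and choose $d'\in W$ before $d$. For any rationals $-3<s<s'<t<t'<3$, the tuple $(d_{-2},d',d,d_2)$ is conjugate over $C$ to $(d_s,d_{s'},d_t,d_{t'})$. So there is $v\models\pi$, with position $0$ in each row $i\neq k$, such that
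\[
v\in D(b_{s'})\setminus D(b_s),\qquad v\not\preceq e_t,\qquad v\preceq e_{t'}.
\]
We may replace the position $0$ by any rational $q<1$. For this, apply some $g\in G$ with $g_k$ the identity and $g_i(0)=q$, $g_i(1)=1$ for $i\neq k$; it fixes the whole sequence $(d_t)$.

Choose such points $v_1,v_2,\dots$, where $v_j$ has position $-j$, and
\[
-3<s_1<s_1'<s_2<s_2'<\dots<0<\dots<t_2<t_2'<t_1<t_1'<3.
\]
They are pairwise apart, and row $k$ sorts them. For $j<m$ we have $v_m\preceq e_{t'_m}\preceq e_{t_j}$ and $v_j\not\preceq e_{t_j}$. Hence $v_j\not\preceq v_m$, contrary to Claim 2.

If $W\lhd u$ and $e\not\preceq u$, choose $d'$ after $d$. The same argument gives points $v_j\in D(b_{t'_j})\setminus D(b_{t_j})$ with $e_{s_j}\preceq v_j$ and $e_{s'_j}\not\preceq v_j$. This time let the intervals $[t_j,t'_j]$ move up and the intervals $[s_j,s'_j]$ move down. For $j<m$ we have $e_{s'_m}\preceq e_{s_j}\preceq v_j$, so again $v_j\not\preceq v_m$. The claim is proved.

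\medbreak
Let $R(u,v)$ say that $u\lhd W\lhd v$ for some marked filling $W$. This relation is type-definable over $C'$. It satisfies condition 1 of Lemma \ref{order}, by the argument that showed $\preceq$ to be transitive. If $u,v\models p$ and $R(u,v)$, then $u\preceq v$ by Claim 4, so $R(v,u)$ fails. Thus condition 2 holds too.

Let $Y$ and $<_k$ be given by Lemma \ref{order}. The formula defining $Y$ holds of $a_{\bf 0}$ and has finitely many parameters from $C'$. By Lemma \ref{grid}(2), there is $\varepsilon\in(0,1)$ such that $a_\eta\in Y$ for all $\eta\in(-\varepsilon,\varepsilon)^I$. If $\eta,\nu$ lie in this box and $\eta(k)<\nu(k)$, then $(d_t)_{\eta(k)<t<\nu(k)}$ witnesses $R(a_\eta,a_\nu)$. This gives $(*)$.
\end{proof}

The next two corollaries are Theorems A and B.

\begin{corollary}
Suppose $\ks^1(T)<\infty$.
\begin{enumerate}
\item If $\kappa+1=\kappa_0+\kappa_1$ and there is an srd-pattern of width $\kappa$ in $x_0x_1$, then for some $l$ there are $\kappa_l$ independent definable almost linear orders on $\M^{|x_l|}$.
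\item $\kappa<\ks^m(T)$ if and only if there are $\lambda$ independent definable almost linear orders on $\M$, for some $\lambda$ with $m\cdot\lambda\geq\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Fact \ref{TT}, $\ks^m(T)<\infty$ for all $m$. So item 1 follows from Fact \ref{TT} and Theorem \ref{main}. If $\kappa<\ks^m(T)$, Fact \ref{TT} gives $\lambda<\ks^1(T)$ with $m\cdot\lambda\geq\kappa$, and Theorem \ref{main} applies. Conversely, $\lambda$ independent orders on $\M$ give an srd-pattern of width $\lambda$ by Remark \ref{basic}(3). A copy of it in each of $m$ coordinates gives one of width $m\cdot\lambda$.
\end{proof}

\begin{corollary}\label{vee}
If $\kappa<\ks^1(T)<\infty$, then $\M$ carries $\kappa$ linear quasi-orders, each $\bigvee$-definable over a finite set, whose strict parts are independent. If $T$ is $\omega$-categorical, they are definable. In particular, an $\omega$-categorical NTP$_2$ theory with the strict order property interprets an infinite linear order.
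\end{corollary}

\begin{proof}
Let $<$ be one of the orders from Theorem \ref{main}, and let $E$ be connectedness in its incomparability graph. Suppose $u<v$ lie in different $E$-classes and $u'$ is incomparable with $u$. Then $u'$ is comparable with $v$, and so $u'<v$. The same holds on the other side. Hence $<$ induces a linear order on the $E$-classes, and ``$u<v$ or $uEv$'' is a linear quasi-order, $\bigvee$-definable over the parameters of $<$.

Suppose $u=u_0<u_1<\dots<v$ is an infinite chain. By almost linearity and induction, every element at distance $n\geq1$ from $u$ in the incomparability graph is below $u_{3n}$. So $u$ and $v$ are not $E$-equivalent. By compactness the witnesses of independence can be indexed by $\Q^\kappa$, and therefore they witness the independence of the new quasi-orders as well.

In an $\omega$-categorical theory, a relation invariant over a finite set is definable. The last assertion follows from Remark \ref{basic}(4).
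\end{proof}

It remains to see that these results are sharp. The hypothesis is needed for a simple reason.

\begin{example}
The generic partial order is $\omega$-categorical and has the strict order property. Let $u\neq v$ have the same type over a finite set $C$. There is a third realization $w$ of this type which is incomparable with both. By quantifier elimination, $uw\equiv_Cwu$ and $vw\equiv_Cwv$. So no $C$-definable linear quasi-order separates $u$ from $v$. By Remark \ref{linear}(1), the theory interprets no infinite linear order. By the proof of Corollary \ref{vee}, no definable almost linear order has an infinite chain. Thus Theorem \ref{main} fails without the assumption $\ks(\pi)<\infty$, even for $\kappa=1$.
\end{example}

The conclusion cannot be improved either, even at the least non-trivial value of the invariant. The idea is to build a line in which differences of height are real numbers, but no formula has a sharp threshold.

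\begin{theorem}\label{example}
There is a complete theory $T$ with $\ks^1(T)=2$ which interprets no infinite linear order. Consequently no definable $(3+1)$-free order in $T$ has an infinite chain.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Remark \ref{linear}(2).

\step{Step 1: Labels.}
Let $\Lambda=\{m+k\sqrt2:m,k\in\Z,\ k\geq1\}$, and put $\deg(m+k\sqrt2)=k$. This is a dense subsemigroup of $\R$ not containing $0$. Choose negative elements $f_0<f_1<\cdots$ of $\Lambda$ such that
\begin{itemize}
\item $f_{n+1}>f_n/2$ and $2\leq\deg f_n<\deg f_{n+1}$;
\item no $f_n$ is the sum of two negative elements of $\Lambda$.
\end{itemize}
For this, let $f_n$ be the largest negative element of degree at most $k_n$, where $k_n$ grows fast enough.

A \emph{label} is a pair $\gamma=(l,n)\in\Lambda\times\omega$ with $\deg l<\deg f_n$. We call $l$ its \emph{value} and $n$ its \emph{level}, and put $\bar\gamma=(f_n-l,n)$. The \emph{sum} of a finite list of labels is the sum of their values. The list is \emph{bad} if its sum is positive, or equals $f_N$ for some $N$ which is at least every level in the list. For example, $\gamma\bar\gamma$ is bad. For non-empty lists $A$ and $B$ we have:
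\begin{enumerate}
\item[(i)] If $AB$ is bad, then $A$ or $B$ has positive sum.
\item[(ii)] If $A\gamma$ and $\bar\gamma B$ are bad, then so is $AB$.
\item[(iii)] For labels $\gamma,\gamma'$ there is a label $\gamma*\gamma'$ such that, for every $A$, the list $\gamma\gamma'A$ is bad if and only if $(\gamma*\gamma')A$ is bad.
\end{enumerate}
Item (i) holds by the choice of the $f_n$. For (ii), let $\gamma$ have level $n$, and let $s,s'$ be the two sums. Then $AB$ has sum $s+s'-f_n$. If neither $s$ nor $s'$ equals $f_n$, both exceed $f_n/2$, and this sum is positive. If, say, $s=f_n$, then all levels in $A$ are at most $n$ and $AB$ has sum $s'$, so $AB$ is bad. For (iii), put $(l,n)*(l',n')=(l+l',n'')$, where $n''\geq n,n'$ is least with $\deg f_{n''}>\deg(l+l')$. This works because if $\gamma\gamma'A$ has sum $f_N$, then $\deg f_N>\deg(l+l')$.

\step{Step 2: The theory.}
A \emph{network} is a set with labelled arrows $u\xrightarrow{\gamma}v$ between distinct points. It is \emph{sound} if no closed directed walk carries a bad list. By (i), it is enough to check cycles without repeated vertices. It is \emph{complete} if for all $u\neq v$ and all $\gamma$ it contains $u\xrightarrow{\gamma}v$ or $v\xrightarrow{\bar\gamma}u$. A sound network never contains both.

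Every sound network extends to a complete sound one on the same set. Indeed, take a maximal sound extension. If it had neither of two such arrows, each of them would close a bad cycle, and (ii) would give a bad closed walk using neither.

Write $P_\gamma(u,v)$ for $u\xrightarrow{\gamma}v$. The complete sound networks are the models of a universal theory. Let $M$ be an existentially closed model of it, and let $T=\operatorname{Th}(M)$. Every finite sound network is realized in $M$, since its disjoint union with $M$ is sound.

We check that $T$ eliminates quantifiers. After splitting into cases according to equalities and using completeness to remove negations, it is enough to consider the statement that some new point $z$ has finitely many prescribed arrows to and from distinct points $c_1,\dots,c_r\in M$. This holds exactly when adding $z$ and those arrows to $M$ creates no bad cycle. Such a cycle would begin with prescribed arrows $c_i\xrightarrow{\gamma}z\xrightarrow{\gamma'}c_j$. If $i=j$, its badness depends only on the labels. If $i\neq j$, then by (iii) and completeness there is no such bad cycle exactly when $P_{\gamma*\gamma'}(c_i,c_j)$ holds. So the statement is equivalent to a quantifier-free one. In particular, $T$ has only one $1$-type over $\emptyset$.

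Let $\gamma=(l,0)$ with $l>-f_0$. Then $\gamma\gamma$ and $\gamma\gamma\bar\gamma$ are bad, so $P_\gamma$ is a strict partial order. It has arbitrarily long chains, because a directed path is sound. Hence $\ks^1(T)\geq2$.

\step{Step 3: Heights.}
In the monster model put $h(u,u)=0$, and for $u\neq v$ put
\[
h(u,v)=\sup\{l:P_{(l,n)}(u,v)\text{ for some }n\}\in[-\infty,\infty].
\]
Soundness gives $h(v,u)\leq-h(u,v)$. If $l\in\Lambda$ and $l>h(u,v)$, then completeness gives $h(v,u)\geq f_n-l$ for all large $n$. So $h(v,u)=-h(u,v)$. Soundness, applied to a triangle in both directions, now gives $h(u,w)=h(u,v)+h(v,w)$ whenever the right side is defined. Also
\[
h(u,v)>l-f_n\ \Longrightarrow\ P_{(l,n)}(u,v)\ \Longrightarrow\ h(u,v)\geq l\qquad(u\neq v).\tag{$\dagger$}
\]
Finiteness of $h$ is an equivalence relation, whose classes we call \emph{galaxies}. Write $u\ll v$ if $h(u,v)=\infty$. This orders the galaxies linearly, and by $(\dagger)$ it determines $\tp(uv)$.

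The finite values of $h$ are dense in $\R$. For if $l,l'\in\Lambda$ and $l<-l'$, then the two-cycle with labels $(l,n)$ and $(l',n)$ is sound for large $n$, and it forces $h(u,v)\in[l,-l']$.

\step{Step 4: Rows are cut only between galaxies.}
We prove the following.
\begin{itemize}
\item[$(**)$] Let $(b_t)_{t\in\R\setminus\{0\}}$ be an indiscernible row for $\varphi(x;y)$, with $|x|=1$. Suppose each of the halves $t<0$ and $t>0$ is indiscernible over $a$, and $\varphi(a,b_t)$ holds exactly for $t>0$. Then for some coordinate $j$ we have $b^j_{-1}\ll a\ll b^j_1$ or $b^j_1\ll a\ll b^j_{-1}$.
\end{itemize}
Suppose not. Then $h(a,b^j_t)$ does not depend on $t$. Indeed, it is constant on each half. If it is finite on one half, then $h(b^j_s,b^j_t)=0$ there, hence for all $s,t$, so the two constants agree. If both are infinite, they agree by assumption.

We may assume that $b_t$ has no repeated entries. By indiscernibility, different tuples $b_t$ share only their constant coordinates, and $a$ occurs in none of them. Choose a finite set $\Delta$ of labels, closed under $\gamma\mapsto\bar\gamma$, which suffices to express without quantifiers both $\varphi(x;y)$ and $\forall x\,(\varphi(x;y)\to\varphi(x;y'))$.

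For large $N$, form a network on $\{a\}\cup b_1\cup\dots\cup b_N$. Inside $ab_1$, and inside each $b_tb_{t+1}$ with $1\leq t<N$, take the arrows of $\M$ with labels in $\Delta$. Between $a$ and $b_N$, copy the $\Delta$-arrows that hold between $a$ and $b_{-1}$. A realization of this network would satisfy
\[
a^*\in\varphi(\M,b_1^*)\subseteq\dots\subseteq\varphi(\M,b_N^*)\not\ni a^*.
\]
So the network has a bad cycle.

This cycle visits a non-constant entry of every $b_r$ with $1\leq r\leq N$. Otherwise we could fix $a$ and the $b_t$ with $t<r$, and send $b_t$ to $b_{t-N-1}$ for $t>r$, obtaining a bad cycle in $\M$. So the cycle has length at least $N$.

Every arrow $u\to v$ of the network, including the copied ones, has value at most $h(u,v)$. So the cycle stays in one galaxy. It must use a copied arrow, so this is the galaxy of $a$. Give each vertex $b_t^j$ the colour $j$, and give $a$ a colour of its own. There are $c=|y|+1$ colours, and $h(a,u)$ depends only on the colour of $u$. By cutting at repeated colours, we split the arrows of the cycle into at least $N/c$ groups, each forming a closed walk of length at most $c$ on the colours.

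The sum of each group is at most $0$, and it is not $0$ because it lies in $\Lambda$. As $\Delta$ is finite, it is at most $-\delta$, for some $\delta>0$ independent of $N$. For large $N$ the whole cycle therefore has sum less than $f_0$, so it is not bad. This proves $(**)$.

If there were an srd-pattern of width $2$ in one variable, we could apply $(**)$ to $a_{\bf 0}$ and both rows from Lemma \ref{grid}. We would get coordinates $(c_t)$ of one row and $(c'_t)$ of the other with $c_s\ll c'_t$ and $c'_{t'}\ll c_{s'}$ for suitable indices. This contradicts mutual indiscernibility. Hence $\ks^1(T)=2$.

\step{Step 5: No linear order.}
Suppose $T$ interprets an infinite linear order. By Remark \ref{linear}(1), there is a linear quasi-order $\leq$ with infinitely many classes on a subset of $\M$, definable over a finite tuple $C$. Let $(a_t)_{t\in\R}$ be any strictly increasing $C$-indiscernible sequence. By $(**)$, applied to $a_0$ and the tuples $a_tC$, its terms lie in different galaxies. Reversing $\leq$ and the sequence if necessary, we may assume $a_0\ll a_1$.

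Let $X$ be the set of realizations of $\tp(a_0/C)$. The galaxy $\Gamma$ of $a_0$ does not meet $C$. So by quantifier elimination $\Gamma\subseteq X$, and on $X$ the relation $<$ is given by a quantifier-free formula without parameters. It holds when $u\ll v$. By $(\dagger)$, it holds whenever $h(u,v)$ is large enough.

Now let $u,v\in\Gamma$ with $h(u,v)>0$, and choose an automorphism $\sigma$ over $C$ with $\sigma(u)=v$. Then $h(u,\sigma^j(u))=j\cdot h(u,v)$, so $u<\sigma^j(u)$ for large $j$. This excludes $v\leq u$, and so $u<v$.

By Step 3, $\Gamma$ contains a sequence $(u_j)$ for which $h(a_0,u_j)$ is strictly increasing and bounded. It is strictly increasing for $<$. By $(\dagger)$, one fixed $P_\gamma$ holds in both directions between any two of its terms. An indiscernible sequence over $C$ extracted from it is therefore strictly increasing and lies in one galaxy. This contradicts the first paragraph of this step.
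\end{proof}

\begin{remark}
The theory of Theorem \ref{example} has the independence property. For $\gamma$ of level $0$, any bipartite graph can be coded by $P_\gamma$, since the cycles of the resulting network have sums $jf_0$ with $j\geq2$. So the example does not bear on the question, recorded in \cite{simon}, of interpreting linear orders in NIP theories. We do not know whether such an example can be NTP$_2$.
\end{remark}

\begin{thebibliography}{9}
\bibitem{shelah} S. Shelah, \emph{Classification Theory and the Number of Non-Isomorphic Models}, 2nd ed., North-Holland, 1990.
\bibitem{TT} K. Takeuchi and A. Tsuboi, On the number of independent orders, arXiv:2004.02125.
\bibitem{simon} P. Simon, Linear orders in NIP structures, arXiv:1807.07949.
\bibitem{note} P. Simon, A note on NIP and stability in one variable, arXiv:2103.15799.
\bibitem{lachlan} A. H. Lachlan, A remark on the strict order property, \emph{Z. Math. Logik Grundlagen Math.} 21 (1975), 69--70.
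\bibitem{KOU} I. Kaplan, A. Onshuus and A. Usvyatsov, Additivity of the dp-rank, arXiv:1109.1601.
\bibitem{GH} V. Guingona and C. D. Hill, On a common generalization of Shelah's 2-rank, dp-rank, and o-minimal dimension, arXiv:1307.4113.
\bibitem{chernikov} A. Chernikov, Theories without the tree property of the second kind, arXiv:1204.0832.
\bibitem{jagiella} G. Jagiella, On canonicity of almost linear minimal orders, arXiv:2609.36313.
\end{thebibliography}

\end{document}
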